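\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ms}{\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\BPL}[1]{\medskip\noindent\textbf{Proof of Lemma \ref{#1}.}}
\newcommand{\BPT}[1]{\medskip\noindent\textbf{Proof of Theorem \ref{#1}.}}

\begin{document}

\title{Semicontinuity of Stretch Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 49J35, 57K32; Secondary 37D40, 30F60}
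\keywords{Best Lipschitz maps, Calculus of Variations in $L^\infty$, stretch locus, geodesic laminations, entropy}

\begin{abstract}
Let $j,\rho$ be two isometric actions of a group on hyperbolic space $\HH^n$, with $j$ convex cocompact. The equivariant maps of least Lipschitz constant $C$ all attain this constant on a common closed set, the \emph{stretch locus}. Gu\'eritaud and Kassel raised the question of its upper semicontinuity in $(j,\rho)$ and, extending a theorem of Thurston, proved it for $n=2$ and $C>1$. We show that it holds in every dimension when $C>1$, and that it fails for each $C\in(0,1]$, already for closed surfaces. For $C>1$ we treat tangential and normal displacements separately. The former identify the stretch locus with the set of limits of almost maximally stretched closed geodesics. The latter obey a strengthened Ptolemy inequality, which forces the stretch locus to have zero entropy and dimension one.
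\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the set on which a best Lipschitz map is forced to attain its Lipschitz constant, and the way this set moves with the data. Let $j,\rho:\Ga\to\mathrm{Isom}(\HH^n)$, $n\geq2$, be representations of a group $\Ga$, with $j$ convex cocompact. A map $f:\HH^n\to\HH^n$ is \emph{equivariant} if $f\circ j(\ga)=\rho(\ga)\circ f$ for all $\ga\in\Ga$. We set
\begin{equation}\label{1.1}
C(j,\rho)\ :=\ \inf\big\{\Lip(f)\ :\ f\text{ equivariant}\big\}.
\end{equation}
Since $\Lip(f)$ is the essential supremum of the operator norm of $Df$, this is a vector-valued variational problem in $L^\infty$. We call its minimizers \emph{optimal}. The stretch locus of an optimal map is the set of points on every neighbourhood of which its Lipschitz constant equals $C(j,\rho)$. The intersection of these sets over all optimal maps is the \emph{stretch locus} $E(j,\rho)$. We ask whether it is upper semicontinuous, that is whether
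\begin{equation}\label{1.2}
\left.
\begin{array}{l}
(j_k,\rho_k)\to(j,\rho),\\
E(j_k,\rho_k)\ni x_k\to x
\end{array}
\right\}\ \ \Longrightarrow\ \ x\in E(j,\rho).
\end{equation}

For pairs of hyperbolic structures on a surface, \eqref{1.2} is due to Thurston \cite[\S8]{T}, who used it to construct geodesics of his asymmetric metric. Gu\'eritaud and Kassel \cite{GK} studied \eqref{1.1} in all dimensions. They proved that $C(j,\rho)$ is continuous, and that $E(j,\rho)$ is a geodesic lamination when $C(j,\rho)>1$. In \cite[\S1.2]{GK} they express the hope that \eqref{1.2} holds whenever $C$ is continuous. They prove it when $n=2$, $C(j,\rho)>1$ and $\rho(\Ga)$ does not have a unique fixed point at infinity. To our knowledge, the cases $n\geq3$ and $C(j,\rho)\leq 1$ have remained open.

The difficulty is that a limit of stretch loci is stretched by \emph{some} optimal map, while \eqref{1.2} requires it to be stretched by \emph{all} of them. On a surface a lamination has finitely many minimal components and isolated leaves, and this makes it possible to compare two optimal maps. No such finiteness is available in higher dimensions.

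Our approach has a loose parallel in work of Katzourakis \cite{K}. He showed that the $\infty$-Laplace system for maps between Euclidean spaces consists of two parts, which respond to different variations. The tangential part is detected by rank-one variations and makes projections of the images of flow lines affine. The normal part is detected by variations orthogonal to the image. The norm and the geometry are different here, so no theorem of \cite{K} applies, but a similar division appears, with stretched geodesics as the flow lines. Our tangential variation slides the image of one point along its leaf, and the obstruction to doing so is a closed geodesic. In the normal directions, neighbouring leaves converge at rate $1$ while their images converge at rate $C$. This mismatch constrains the source when $C>1$ and the target when $C<1$.

In Theorem \ref{th1} we prove \eqref{1.2} in all dimensions when $C(j,\rho)>1$. We also characterize the stretch locus by closed geodesics, and show that it has zero entropy and box dimension one. In Theorem \ref{th2} we show that \eqref{1.2} fails in all dimensions for every value of $C(j,\rho)$ in $(0,1]$. Together, these results determine exactly for which positive values of $C$ semicontinuity holds.

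Several ingredients have precedents. On surfaces, dimension one follows from Birman and Series \cite{BS}. Bochi and Rams \cite{BR} derived zero entropy from cross-ratio inequalities for optimizing measures of $2\times2$ cocycles. The determinant argument of Lemma \ref{l3}, which handles arbitrary dimension, appears to be new, and its counting step is the one behind the box theorem of Erd\H{o}s \cite{E}. That smallness of an Aubry set leads to semicontinuity is a theme of weak KAM theory \cite{B,FFR}. Representations without optimal maps, like those of Lemma \ref{l6}, appear in \cite[\S10]{GK}. Among related works, Sheffield and Smart \cite{SS} found the affine flow lines for the operator norm, and Daskalopoulos and Uhlenbeck \cite{DU} and Moser \cite{M} developed dual descriptions of best Lipschitz maps. Dai and Knieper \cite{DK} study stretch loci in variable curvature. Canary and Kim \cite{CK} use the laminations of \cite{GK} to study extremal entropy for products of Fuchsian representations.

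\subsection{Preliminaries.}
We write $d$ for the distance on $\HH^n$, and for a fixed invariant Riemannian distance on its unit tangent bundle. Geodesics have unit speed. We abbreviate $j(\ga)x$ to $\ga x$. The translation length $\la(g):=\inf_xd(x,gx)$ is continuous and invariant under conjugation. The \emph{visual distance} from a point is the Euclidean distance on the boundary of the ball model centred at that point. The letter $K$ denotes large constants, which may change from line to line but never depend on the parameters $T$ and $k$.

We use three results of \cite{GK}, all for convex cocompact $j$.

\ms\noi (P1) \cite[\S1.1, Theorem 1.3]{GK}. Optimal maps exist unless $\rho(\Ga)$ has a unique fixed point at infinity. If they exist, one of them has stretch locus exactly $E(j,\rho)$. If moreover $C(j,\rho)>1$, then $E(j,\rho)$ is a nonempty geodesic lamination in the convex hull of the limit set, and every optimal map multiplies distances along its leaves by $C(j,\rho)$.

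\ms\noi (P2) \cite[Proposition 1.5]{GK}. The function $C(j,\rho)$ is continuous.

\ms\noi (P3) \cite[Theorem 1.6]{GK}. An equivariant map on a nonempty invariant subset of $\HH^n$, with Lipschitz constant at least $1$, extends equivariantly to $\HH^n$ with the same constant.

\ms We also use three standard facts of hyperbolic geometry.

\ms\noi (P4) \emph{Stability.} Let $j_k\to j$ with $j$ convex cocompact, and let $o\in\HH^n$. After discarding finitely many $k$, the orbit maps of the $j_k$ are quasi-isometric embeddings with uniform constants. In particular, there is $R\geq1$ such that every axis of $j_k(\Ga)$ lies in $j_k(\Ga)\bar B(o,R)$. Also, for each $r$, only finitely many $\ga$ satisfy $d(o,j_k(\ga)o)\leq r$ for some $k$.

\ms\noi (P5) \emph{Exponential convergence.} Fix $r$, and measure visual distances from any point within $r$ of $c(0)$, where $c$ is a geodesic. The two endpoints of $c$ are at least $1/K$ apart. If a geodesic $c'$ is within $r$ of $c$ at times $0$ and $T$, then their forward endpoints are at most $Ke^{-T}$ apart. If this also holds at time $-T$, then $d(\dot c(s),\dot c'(0))\leq Ke^{-T}$ for some $|s|\leq r$.

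\ms\noi (P6) \emph{Closing lemma.} Let $\sigma_1,\dots,\sigma_m$ be segments of length at least $r>0$, let $g$ be an isometry, and put $\sigma_{m+1}:=g\sigma_1$. Suppose the final vector of each $\sigma_i$ is within $\e$ of the initial vector of $\sigma_{i+1}$. We call this a \emph{closed $\e$-chain} for $g$. If $\e$ is small in terms of $r$, then $g$ is hyperbolic, its axis has a tangent vector within $K\e$ of the initial vector of $\sigma_1$, and
\[
\Big|\la(g)-\sum_{i=1}^m\mathrm{length}(\sigma_i)\Big|\ \leq\ Km\e,\qquad K=K(r).
\]

\section{Structure of the Stretch Locus for $C>1$.}

We first fix the quantities which measure how far a segment is from being maximally stretched, and how many stretched geodesics there are.

\begin{definition}\label{def1}
Let $j$ be convex cocompact and let $f$ be $C$-Lipschitz and $(j,\rho)$-equivariant.

\ms\noi (i) The \emph{defect} of a segment $[x,y]$ is $Cd(x,y)-d(f(x),f(y))$. A segment or geodesic is \emph{stretched} if all its subsegments have defect zero. The defect of $\ga\in\Ga$ is
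\[
\Delta(\ga)\ :=\ C\la(j(\ga))-\la(\rho(\ga)).
\]

\noi (ii) Given $o\in\HH^n$ and $R>0$, let $\cL$ be the set of stretched geodesics contained in $\Ga\bar B(o,R)$. For integers $T\geq1$ we set
\[
W_T:=\big\{\ga\in\Ga\,:\ d(c(0),o)\leq R\text{ and }d(c(T),\ga o)\leq R\text{ for some }c\in\cL\big\}
\]
and $N(T):=\#W_T$.
\end{definition}

By the triangle inequality, the defect does not increase on passing to a subsegment. Hence
\begin{equation}\label{2.1}
\text{segments of length}\leq\la(j(\ga))\text{ on the axis of }j(\ga)\text{ have defect}\leq\Delta(\ga).
\end{equation}
The set $\cL$ is invariant under $\Ga$, time shifts and time reversal. Therefore $W_T^{-1}=W_T$ and $W_{S+T}\subseteq W_SW_T$.

\begin{theorem}[Semicontinuity and structure of the stretch locus]\label{th1}
Let $n\geq2$ and let $j$ be convex cocompact. Suppose that $(j,\rho)$ admits an optimal map and that $C:=C(j,\rho)>1$. Then:

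\ms\noi (i) Implication \eqref{1.2} holds for every sequence $(j_k,\rho_k)$ of pairs admitting optimal maps.

\ms\noi (ii) $E(j,\rho)$ is the union of the geodesics which are limits of axes of hyperbolic elements $j(\ga_m)$ with $\Delta(\ga_m)\to0$.

\ms\noi (iii) $E(j,\rho)$ has Hausdorff and box dimension one in the quotient, and the geodesic flow along its leaves has zero topological entropy.
\end{theorem}

Part (iii) is false for $C=1$, as the example $\rho=j$ shows. We prove the theorem through four lemmas. The first uses tangential variations only.

\begin{lemma}\label{l1}
Assertion (ii) of Theorem \ref{th1} holds.
\end{lemma}

\BPL{l1}
Let $c$ be a limit of axes with $\Delta(\ga_m)\to0$. The translation lengths of hyperbolic elements of $j(\Ga)$ are bounded below. By \eqref{2.1}, every optimal map stretches all short segments of $c$, so $c\subseteq E(j,\rho)$.

Conversely, let $c$ be a leaf of $E(j,\rho)$ and let $f$ be optimal. We first note that a stretched segment which starts on $c$ is tangent to $c$. Otherwise it makes angles $\theta,\pi-\theta\in(0,\pi)$ with the two halves of $c$. For non-collinear vectors $v,w$, the function $t\mapsto d(\exp tv,\exp tw)$ is strictly convex and vanishes at $0$. Since $C>1$, the Lipschitz bound then forces both angles to decrease strictly under $f$. This is impossible, because the image angles add up to $\pi$.

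Choose $x=c(s_0)$ and $y=c(s_1)$, $s_0<s_1$, in different orbits and with stabilizers fixing $c$ pointwise. Only countably many choices of each point are excluded. For small $\de>0$ define an equivariant map on $\Ga\{x,y\}$ by
\[
\varphi(\ga x):=f(\ga x),\qquad\varphi(\ga y):=f\big(\ga c(s_1-\de)\big).
\]
Then $d(x,y)<d(\varphi(x),\varphi(y))<Cd(x,y)$. If $\varphi$ were $C$-Lipschitz, (P3) would extend it to an optimal map which does not stretch $c$, contrary to (P1). Hence there is a segment $\sigma_\de=[p,q]$ with ends in $\Ga\{x,y\}$ such that
\begin{equation}\label{2.2}
d(\varphi(p),\varphi(q))\ >\ Cd(p,q)\ \geq\ d(f(p),f(q)).
\end{equation}
Its defect for $f$ is at most $2C\de$, and its length is bounded below by discreteness.

Let $\de\to0$ along a subsequence, and translate either end of $\sigma_\de$ to $x$ or $y$. Near this end, $\sigma_\de$ converges to a stretched segment, which is tangent to $c$. As the defect tends to zero, the chord $[f(p),f(q)]$ becomes tangent to $f\circ c$ at the corresponding end, in the same sense. Suppose that an end lies in $\Ga y$ and that $\sigma_\de$ leaves it in the backward direction of the leaf. By the first variation formula, replacing $f$ by $\varphi$ at that end shortens the chord. In view of \eqref{2.2}, $\sigma_\de$ must therefore leave at least one end in $\Ga y$ in the forward direction.

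Put $v_+:=\dot c(s_1)$ and $v_-:=-\dot c(s_0)$. Modulo $\Ga$ and up to errors $o(1)$, we have found a segment of defect $o(1)$ which starts with $v_+$ and ends with one of $\pm\dot c(s_0)$, $\pm\dot c(s_1)$. Following it by $[x,y]$ or $[y,x]$ if necessary, we arrive at $v_+$ or $v_-$. Exchanging the roles of $x$ and $y$, we likewise pass from $v_-$ to $v_+$ or $v_-$.

These two passages contain a cycle. So there is a closed $o(1)$-chain for some $j(\ga)$, which starts near $v_+$ or $v_-$ and consists of at most four segments of defect $o(1)$. The chords of their images form a closed $o(1)$-chain for $\rho(\ga)$. Applying (P6) to both chains gives $\Delta(\ga)=o(1)$, and the axes of $j(\ga)$ converge to $c$ up to orientation. \qed

\ms
We turn to the normal directions. To two ordered pairs $(p,q)$, $(p',q')$ of points at infinity we attach the numbers
\begin{equation}\label{2.3}
X:=|p-q||p'-q'|,\qquad Y:=|p-q'||p'-q|,\qquad Z:=|p-p'||q-q'|.
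\end{equation}
The ratios $X:Y:Z$ are M\"obius invariant, and Ptolemy's inequality reads $X\leq Y+Z$. In the upper half-space we describe a geodesic by coordinates $(\xi,\beta)\in\R^{n-1}\times\R^{n-1}$. Here $\xi$ is its backward endpoint, and $\beta$ is the image of its forward endpoint under inversion in the unit sphere. We set $\kappa:=\min\{1,C-1\}$.

\begin{lemma}\label{l2}
Let $f$ be $C$-Lipschitz, $C>1$, and let $c,c'$ be stretched geodesics from $p$ to $q$ and from $p'$ to $q'$. Then
\begin{equation}\label{2.4}
X^C\ \leq\ Y^C+Z^C.
\end{equation}
In particular, if $\max\{|\xi|,|\xi'|\}\max\{|\beta|,|\beta'|\}\leq\e\leq1/10$, then
\begin{equation}\label{2.5}
\langle\xi-\xi',\beta-\beta'\rangle\ \geq\ -K\e^{1+\kappa}.
\end{equation}
\end{lemma}

\BPL{l2}
As $t\to\infty$ we have
\begin{align*}
d(c(-t),c'(t))+d(c'(-t),c(t))-4t\ &\longrightarrow\ 2\log(Y/X),\\
d(c(-t),c'(-t))+d(c(t),c'(t))-4t\ &\longrightarrow\ 2\log(Z/X).
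\end{align*}
The curves $f\circ c$ and $f\circ c'$ are geodesics traversed at speed $C$. Let $X_f,Y_f,Z_f$ be the numbers \eqref{2.3} for their endpoints. The Lipschitz bound gives $Y_f/X_f\leq(Y/X)^C$ and $Z_f/X_f\leq(Z/X)^C$. Now \eqref{2.4} follows from $X_f\leq Y_f+Z_f$.

Put $P(\xi,\beta):=(1-2\langle\xi,\beta\rangle+|\xi|^2|\beta|^2)^{1/2}$. Up to a common factor,
\begin{equation}\label{2.6}
X=P(\xi,\beta)P(\xi',\beta'),\quad Y=P(\xi,\beta')P(\xi',\beta),\quad Z=|\xi-\xi'||\beta-\beta'|.
\end{equation}
Thus $X,Y=1+O(\e)$ and $Z\leq4\e$, so \eqref{2.4} gives $X-Y\leq K\e^C$. On the other hand, $X-Y=-\langle\xi-\xi',\beta-\beta'\rangle+O(\e^2)$. This proves \eqref{2.5}. \qed

\ms
The next lemma is the main step. Positive entropy would produce many leaves with interchangeable pasts and futures. By \eqref{2.5}, their normal displacements would be so nearly orthogonal that they could not fit into $\R^{n-1}$.

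\begin{lemma}\label{l3}
In the setting of Definition \ref{def1}, suppose that $C>1$. Then $N(T)\leq e^{o(T)}$ as $T\to\infty$.
\end{lemma}

\BPL{l3}
We may assume that $\cL\neq\emptyset$. By submultiplicativity, $N(T)=e^{hT+o(T)}$ for some $h\geq0$. Suppose that $h>0$, put $\de:=\kappa/(8n)$, and let $T$ be large. For $w\in W_T$, let $[w]$ be the endpoint of the ray from $o$ through $wo$. We compare such points by the visual distance from $o$.

\ms\noi\emph{Step 1: interchangeable blocks.} A word $(w_0,\dots,w_n)\in W_T^{n+1}$ is \emph{realized} by $c\in\cL$ if
\[
d(c(iT),g_io)\leq R\quad\text{for }0\leq i\leq n+1,\qquad g_0:=1,\quad g_{i+1}:=g_iw_i.
\]
Every element of $W_{(n+1)T}$ is the product of a realized word. So the proportion $\theta$ of realized words is at least $N((n+1)T)/N(T)^{n+1}=e^{-o(T)}$.

Pick $w_0,w_0',\dots,w_n,w_n'$ independently and uniformly in $W_T$. Consider the $2^{n+1}$ words obtained by taking $w_i$ or $w_i'$ in each position. Applying the Cauchy--Schwarz inequality once in each position, we see that all of them are realized with probability at least $\theta^{2^{n+1}}=e^{-o(T)}$.

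Now fix $w\in W_T$ and put $S:=\lfloor\de T\rfloor$. Suppose that $|[w]-[w']|<e^{-\de T}$. At time $S$, the geodesic witnessing $w'\in W_T$ is within $K$ of the point at distance $S$ on the ray from $o$ through $wo$. Hence $w'\in uW_{T-S}$, where $u$ belongs to a set of at most $K$ elements determined by $w$. This event therefore has probability at most $KN(T-S)/N(T)=e^{-h\de T+o(T)}$. The same estimate holds for inverses. Consequently we can fix the $w_i,w_i'$ so that all $2^{n+1}$ words are realized and, for every $i$,
\begin{equation}\label{2.7}
\big|[w_i]-[w_i']\big|\geq e^{-\de T},\qquad\big|[w_i^{-1}]-[(w_i')^{-1}]\big|\geq e^{-\de T}.
\end{equation}

\noi\emph{Step 2: the choice of a base word.} For $1\leq i\leq n$, let $X_i,Y_i,Z_i$ be the numbers \eqref{2.3} for
\begin{equation}\label{2.8}
p=[w_{i-1}^{-1}],\qquad p'=[(w_{i-1}')^{-1}],\qquad q=[w_i],\qquad q'=[w_i'].
\end{equation}
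Exchanging $w_i$ with $w_i'$ exchanges $X_i$ with $Y_i$ and does not affect smaller indices. Proceeding from $i=1$ to $i=n$, we may thus arrange that $Y_i\geq X_i$ for all $i$. Since the mixed words are realized, (P5) gives $1/K\leq Y_i\leq4$. By \eqref{2.7},
\begin{equation}\label{2.9}
\frac{Y_i^2+Z_i^2-X_i^2}{2Y_i^2}\ \geq\ \frac{e^{-4\de T}}{32}.
\end{equation}

\noi\emph{Step 3: normal displacements.} Let $c$ realize $(w_0,\dots,w_n)$. Choose half-space coordinates in which $c(t)=(0,e^t)$, so that $c$ has coordinates $(0,0)$. For $1\leq i,l\leq n$ we introduce the following elements of $\cL$.
\begin{itemize}
\item $c_i^-$ realizes the word with $w_{i-1}$ replaced by $w_{i-1}'$, and is translated by $\Ga$ so that its marked elements of index at least $i$ are $g_i,\dots,g_{n+1}$.
\item $c_l^+$ realizes the word with $w_l$ replaced by $w_l'$. Its marked elements of index at most $l$ are $g_0,\dots,g_l$.
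\item For $i<l$, $c_{il}$ realizes the word with both replacements, and is translated so that its marked elements of index $i,\dots,l$ are $g_i,\dots,g_l$.
\end{itemize}
The visual distance from $c(t)$ is comparable to $e^{-t}|\xi-\xi'|$ on $\{|\xi|\leq Ke^t\}$, and to $e^t|\beta-\beta'|$ on $\{|\beta|\leq Ke^{-t}\}$. By (P5), these geodesics therefore have coordinates
\begin{align*}
c_i^-&:\ \big(a_i,\ O(e^{-(n+1)T})\big),&&|a_i|\leq Ke^{iT},\\
c_l^+&:\ \big(O(1),\ b_l\big),&&|b_l|\leq Ke^{-lT},\\
c_{il}&:\ \big(a_i+O(e^{(i-1)T}),\ b_l+O(e^{-(l+1)T})\big).
\end{align*}
For the last line we used that $c_{il}$ follows $c_i^-$ on $[(i-1)T,iT]$ and $c_l^+$ on $[lT,(l+1)T]$.

Consider the $n\times n$ matrix
\[
M_{il}\ :=\ \big\langle e^{-iT}a_i,\ e^{lT}b_l\big\rangle.
\]
Its entries are bounded by $K$. It is singular, because the vectors lie in $\R^{n-1}$.

For $i<l$, apply \eqref{2.5} with $\e=Ke^{(i-l)T}$. The pair $(c_{il},c)$ bounds $\langle a_i,b_l\rangle$ from below, and the pair $(c_i^-,c_l^+)$ bounds it from above. We obtain
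\begin{equation}\label{2.10}
|M_{il}|\ \leq\ Ke^{-\kappa T}\qquad(i<l).
\end{equation}
For $i=l$, formula \eqref{2.6} shows that $M_{ii}=\langle a_i,b_i\rangle$ equals $(Y^2+Z^2-X^2)/(2Y^2)$ for the pairs with coordinates $(0,0)$ and $(a_i,b_i)$. The four points involved are the backward endpoints of $c,c_i^-$ and the forward endpoints of $c,c_i^+$. After translation by $g_i^{-1}$, they lie within $Ke^{-T}$ of the points \eqref{2.8}. Since $Y_i\geq1/K$, inequality \eqref{2.9} yields
\begin{equation}\label{2.11}
M_{ii}\ \geq\ \frac{e^{-4\de T}}{32}-Ke^{-T}\ \geq\ \frac{e^{-4\de T}}{64}.
\end{equation}
Every term of $\det M$, other than the product of the diagonal entries, contains an entry with $i<l$. Hence \eqref{2.10} and \eqref{2.11} give
\[
\det M\ \geq\ 64^{-n}e^{-\kappa T/2}-Ke^{-\kappa T}\ >\ 0
\]
for large $T$. This contradiction shows that $h=0$. \qed

\ms
We now combine the two parts. Lemma \ref{l1} supplies closed geodesics for $(j_k,\rho_k)$ of uncontrolled length. Lemma \ref{l3} lets us shorten them, at a small cost, to closed geodesics which survive the limit.

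\begin{lemma}\label{l4}
Assertion (i) of Theorem \ref{th1} holds.
\end{lemma}

\BPL{l4}
Let $x_k\to x$ be as in \eqref{1.2}. Take $o:=x$ and $R$ as in (P4). By (P2), $C_k:=C(j_k,\rho_k)\to C$, so we may assume that $C_k>1$.

Choose optimal maps $f_k$. Composing $f_k$ with an isometry, and conjugating $\rho_k$ by it, we may assume that $f_k(o)=o$. The conjugated representations are bounded on each element of $\Ga$. Along a subsequence they converge to some $\rho'$, and $f_k$ converges locally uniformly to a $C$-Lipschitz $(j,\rho')$-equivariant map $f$. By continuity of $\la$,
\begin{equation}\label{2.12}
\la(\rho'(\ga))=\la(\rho(\ga))\qquad\text{for all }\ga\in\Ga.
\end{equation}
Let $\cL$, $W_T$ and $N(T)$ refer to $f$.

Apply Lemma \ref{l1} to $(j_k,\rho_k)$ and take powers. We obtain $\ga_k\in\Ga$ whose defect for $(j_k,\rho_k)$ is at most $1/k$, such that $j_k(\ga_k)$ has translation length $\ell_k\geq k$ and an axis $A$ with $d(A(0),x_k)\leq1/k$. Choose times $0=t_0<\dots<t_M=\ell_k$ with gaps in $[2R+1,4R+2]$. Choose $g_i\in\Ga$ with $d(A(t_i),j_k(g_i)o)\leq R$, where $g_0=1$ and $g_M=\ga_k$. Put
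\[
A_i(t)\ :=\ j_k(g_i)^{-1}A(t_i+t),\qquad\text{so that }A_M=A_0.
\]
These objects depend on $k$. By \eqref{2.1} and (P4), every limit of geodesics $A_i$ as $k\to\infty$ belongs to $\cL$.

Fix a large $T$. Give each $A_i$ a \emph{label} $(\alpha_-,\alpha_+)\in\Ga^2$ with $d(A_i(\pm T),j_k(\alpha_\pm)o)\leq R$, using the same label for $A_0$ and $A_M$. By (P4) the labels range over a finite set independent of $k$. By the previous paragraph, for large $k$ they all lie in $W_T\times W_T$.

The steps $i\to i+1$ form a closed walk on the set of labels. Keep the first step and erase all loops from the remainder. This leaves $m\leq N(T)^2$ steps, each ending at the label at which the next one starts, in cyclic order. Let $i\to i+1$ and $i'\to i'+1$ be consecutive remaining steps. Then $A_{i+1}$ and $A_{i'}$ have the same label, so by (P5)
\[
d\big(\dot A_{i+1}(s),\dot A_{i'}(0)\big)\leq Ke^{-T}\qquad\text{for some }|s|\leq2R.
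\]
To the step $i\to i+1$ we assign the restriction of $A_i$ to $[0,t_{i+1}-t_i+s]$. Its length lies in $[1,6R+2]$, and its final vector is within $Ke^{-T}$ of $j_k(g_i^{-1}g_{i+1})\dot A_{i'}(0)$. Translates of these $m$ segments thus form a closed $Ke^{-T}$-chain, which starts at $A(0)$.

By (P4), the elements $g_i^{-1}g_{i+1}$ range over a finite set independent of $k$. Letting $k\to\infty$ along a subsequence, we get a closed $Ke^{-T}$-chain for some $j(\ga^T)$, $\ga^T\in\Ga$. It starts at $x$ and consists of at most $N(T)^2$ segments of length at least $1$, each lying on a geodesic of $\cL$.

At each junction the two geodesics stay $Ke^{-T}$-close for a unit of time, and hence so do their images under $f$. The images of the segments therefore form a closed $Ke^{-T}$-chain for $\rho'(\ga^T)$, with all lengths multiplied by $C$. By (P6), \eqref{2.12} and Lemma \ref{l3},
\[
C\la(j(\ga^T))-\la(\rho(\ga^T))\ \leq\ KN(T)^2e^{-T}\ \longrightarrow\ 0\qquad\text{as }T\to\infty.
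\]
The axis of $j(\ga^T)$ passes within $Ke^{-T}$ of $x$. Lemma \ref{l1} now gives $x\in E(j,\rho)$. \qed

\BPT{th1}
Only (iii) remains. Let $f$ be optimal, and take $R$ so large that $\Ga\bar B(o,R)$ contains the convex hull of the limit set. By (P1), all leaves of $E(j,\rho)$ belong to $\cL$.

Sort the leaves with $c(0)\in\bar B(o,R)$ by orbit points near $c(\pm T)$. By (P5), $E(j,\rho)\cap\bar B(o,R)$ is covered by $Ke^TN(T)^2$ balls of radius $Ke^{-T}$. By Lemma \ref{l3} its upper box dimension is at most one, and it contains a segment.

Next fix $S$, and sort the leaves by orbit points near $c(-S)$ and $c(T+S)$. We find $Ke^SN(S)N(T+S)=e^{o(T)}$ orbits which shadow all others within $Ke^{-S}$ on $[0,T]$. As $S$ is arbitrary, the entropy is zero. \qed

\section{Failure of Semicontinuity for $C\leq1$.}

When $C<1$, the mismatch of normal rates forces asymptotic stretched geodesics to have the same image. We use this rigidity to build perturbations which cannot be absorbed near the original stretch locus.

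Let $S_1$ be a compact hyperbolic one-holed torus with geodesic boundary. Its group $\Ga_1=\langle a_1,b_1\rangle$ acts on $\HH^2$ through $j$, and $[a_1,b_1]$ represents the boundary. On the plane of homomorphisms $\om:\Ga_1\to\R$ consider the norm
\[
\|\om\|\ :=\ \sup_{\ga\neq1}\frac{\om(\ga)}{\la(j(\ga))}.
\]
Let $\|\om\|=1$. A \emph{potential} of $\om$ is a $1$-Lipschitz function $u$ with $u(\ga x)=u(x)+\om(\ga)$. One example is $u(x)=\inf_\ga\{d(x,\ga o)+\om(\ga)\}$. A geodesic is \emph{calibrated} if $u$ increases along it at unit rate. Calibrated geodesics cannot cross, since otherwise $u$ would increase at unit rate along a broken path.

\begin{lemma}\label{l5}
There is $\om$ with $\|\om\|=1$ such that every potential of $\om$ has calibrated geodesics $c_0,\dots,c_m$ with the following properties: $c_m=[a_1,b_1]c_0$, and consecutive ones share an endpoint at infinity.
\end{lemma}

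\BPL{l5}
For each oriented primitive closed geodesic $\ga$, let $F_\ga$ be the set of $\om$ of norm one with $\om(\ga)=\la(j(\ga))$. This is a closed proper subset of the unit circle. If $\om\in F_\ga$, then all lifts of $\ga$ are calibrated. So $\ga$ is simple, and it is not the boundary since $\om(\ga)\neq0$. Any two distinct such curves in $S_1$ cross, hence the sets $F_\ga$ are pairwise disjoint. By Sierpi\'nski's theorem, a circle is not a countable disjoint union of proper closed subsets. Fix $\om$ of norm one lying in no $F_\ga$, and let $u$ be a potential.

Closed geodesics whose ratio tends to $\|\om\|$ contain arbitrarily long, almost calibrated segments. By compactness there is a calibrated geodesic in $S_1$. The calibrated geodesics in $S_1$ thus form a nonempty lamination, which has no closed leaf.

A minimal sublamination meets every simple closed geodesic in the interior of $S_1$. Indeed, cutting along one leaves a pair of pants, whose only minimal laminations are its boundary curves. So the complementary region containing $\partial S_1$ is a crown: an annulus whose other boundary is a finite cycle of leaves, consecutive ones being asymptotic (see \cite[Chapter 4]{CB}). Lifting this cycle proves the lemma. \qed

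\ms
We fix this $\om$ and use the upper half-plane, with coordinate $\zeta$, as the target.

\begin{lemma}\label{l6}
Let $0<C'<1$. Let $\rho'$ be a representation of $\Ga_1$ of the form $\rho'(\ga)\zeta=e^{C'\om(\ga)}\zeta+B(\ga)$ with $B(\ga)\in\R$, and suppose that $\rho'([a_1,b_1])\neq1$. Then $C(j,\rho')=C'$, and no equivariant map attains this constant.
\end{lemma}

\BPL{l6}
Conjugates of $\rho'$ by dilations converge to the representation with $B=0$. For the latter the constant is $C'$: the map $ie^{C'u}$ gives the upper bound, and translation lengths give the lower bound. By (P2), $C(j,\rho')=C'$.

Suppose that $g$ is equivariant and $C'$-Lipschitz. Then $u:=(\log\mathrm{Im}\,g)/C'$ is a potential. Along a calibrated geodesic $\log\mathrm{Im}\,g$ grows at the maximal rate, so $\mathrm{Re}\,g$ is constant there. Let $c,c'$ be calibrated geodesics with a common endpoint. Parametrize them towards it, so that $d(c(s),c'(s))\leq Ke^{-s}$. For large $s$, the Euclidean distance between their images satisfies
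\[
|g(c(s))-g(c'(s))|\ \leq\ Ke^{-s}\,\mathrm{Im}\,g(c(s))\ \leq\ Ke^{(C'-1)s}\ \longrightarrow\ 0.
\]
So $\mathrm{Re}\,g$ has the same value on $c$ and $c'$. By Lemma \ref{l5}, it has the same value on $c_0$ and $[a_1,b_1]c_0$. This is impossible, because $\rho'([a_1,b_1])$ is a nontrivial horizontal translation. \qed

\begin{theorem}[Failure of semicontinuity]\label{th2}
Let $C\in(0,1]$ and $n\geq2$, and let $\Ga$ be the fundamental group of a closed orientable surface of genus at least three. There are a convex cocompact representation $j$ and a continuous path of representations $(\rho_t)_{0\leq t<1}$ in $\mathrm{Isom}(\HH^n)$ such that:

\ms\noi (i) every pair $(j,\rho_t)$ admits an optimal map, and $C(j,\rho_0)=C$;

\ms\noi (ii) for some $t_k\to0$, there are points $x_k\in E(j,\rho_{t_k})$ converging to a point outside $E(j,\rho_0)$.
\end{theorem}

\BPT{th2}
Suppose first that $n=2$. Let $j$ be the holonomy of a closed hyperbolic surface $S$ containing a one-holed torus $S_1$. We take the length $\ell$ of $\partial S_1$ so small that this curve has an embedded collar of width $3\ell$. Write $\Ga=\langle a_i,b_i\mid\prod_i[a_i,b_i]=1\rangle$, and take $\om$ from Lemma \ref{l5}. Replacing $a_1$ by $a_1b_1$ if necessary, we may assume that $\om(a_1)\neq0$. Put $C_t':=(1-t)C$ and $\mu_t:=e^{C_t'\om(a_1)}-1\neq0$, and define
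\begin{align*}
\rho_t(a_1)\zeta&=e^{C_t'\om(a_1)}\zeta,&\rho_t(a_2)\zeta&=(1+t)\zeta,&\rho_t(a_3)\zeta&=-1/\zeta,\\
\rho_t(b_1)\zeta&=e^{C_t'\om(b_1)}\zeta+t^2,&\rho_t(b_2)\zeta&=\zeta-t\mu_t.
\end{align*}
All other generators act trivially. The first two commutators are the translations by $t^2\mu_t$ and $-t^2\mu_t$, so $\rho_t$ is a representation. The half-turn $\rho_t(a_3)$ fixes no point at infinity, so optimal maps exist by (P1).

\ms\noi\emph{The case $t=0$.} Let $u$ be a potential of $\om$ which vanishes somewhere on the axis $L$ of $[a_1,b_1]$. Then $u|_L$ is $\ell$-periodic and $|u|\leq\ell$ on $L$. On the lift of $S_1$ stabilized by $\Ga_1$, put $f_0:=ie^{Cu}$.

On the collar outside $L$, at the point with foot $y\in L$ and distance $r$ from $L$, put $f_0:=ie^{C\bar u}$. Here $\bar u$ is the truncation of $u(y)$ to the interval $[-(\ell-r)_+,(\ell-r)_+]$. This map is $C$-Lipschitz, and it equals $i$ for $r\geq\ell$. The group of $S\setminus S_1$ fixes $i$ under $\rho_0$. Hence $f_0$ extends to a $C$-Lipschitz equivariant map which is locally constant outside the $\ell$-neighbourhood of the lifts of $S_1$.

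Translation lengths in $\Ga_1$ give $C(j,\rho_0)\geq C$, so $f_0$ is optimal. Thus $C(j,\rho_0)=C$, and $E(j,\rho_0)$ projects into the closed $\ell$-neighbourhood of $S_1$.

\ms\noi\emph{The case $t>0$.} Let $C_t:=C(j,\rho_t)$. By (P1) there is an optimal map $g$ with stretch locus exactly $E_t:=E(j,\rho_t)$. Lemma \ref{l6} applies to $\rho_t|_{\Ga_1}$. It shows that $C_t>C_t'$, and that some $\Ga_1$-equivariant map $g'$ has $\Lip(g')<C_t$.

We claim that $E_t$ does not project into the open $2\ell$-neighbourhood $U$ of $S_1$. Suppose it does. Restrict $g'$ to the lift of $U$ stabilized by $\Ga_1$, and extend it equivariantly to all lifts. Let $\chi:S\to[0,1]$ be smooth, compactly supported in $U$, and equal to $1$ on an open neighbourhood $V$ of the projection of $E_t$. Define an equivariant map $g_\e$ by moving $g(x)$ towards $g'(x)$ by the fraction $\e\chi(x)$ of their distance.

Over $V$, convexity of the distance bounds the local Lipschitz constant of $g_\e$ by $(1-\e)C_t+\e\Lip(g')<C_t$. Over the compact set $S\setminus V$, the local Lipschitz constant of $g$ is upper semicontinuous and less than $C_t$. It is therefore at most $C_t-\eta$ for some $\eta>0$, and that of $g_\e$ is at most $C_t-\eta+O(\e)$. For small $\e$ we get $\Lip(g_\e)<C_t$, a contradiction.

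So for each $t>0$, the set $E_t$ contains a point whose projection is at distance at least $2\ell$ from $S_1$. As $S$ is compact, these points can be chosen in a bounded set. Any limit of them as $t\to0$ lies outside $E(j,\rho_0)$.

\ms\noi\emph{Higher dimensions.} Extend the representations to $\HH^n\supset\HH^2$, and let $\pi:\HH^n\to\HH^2$ be the nearest point projection. The operations $g\mapsto g\circ\pi$ and $g\mapsto\pi\circ g|_{\HH^2}$ preserve equivariance and do not increase local Lipschitz constants. Hence $C(j,\rho_t)$, the existence of optimal maps and the set $E(j,\rho_t)\cap\HH^2$ are all unchanged. \qed

\begin{remark}
In \cite{GK} the representation $j$ may also have cusps, in which case $C(j,\rho)$ itself can be discontinuous. Theorem \ref{th2} answers the general question in the negative without using cusps. Theorem \ref{th1} relies on (P2) and (P4), and we make no claim about its validity when $j$ has cusps.
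\end{remark}

\end{document}
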